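\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Ep}{\mathrm{E}_+}
\newcommand{\Em}{\mathrm{E}_-}

\begin{document}
\title{All-orders bounds on the four-quark sector\\ of the $U(3)^5$ symmetric SMEFT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Global fits of the $U(3)^5$ symmetric SMEFT allow $C_{dd}/\Lambda^2$ and $C'_{dd}/\Lambda^2$ to exceed $10/\mathrm{TeV}^2$. Existing unitarity bounds are much tighter, but they assume that the amplitude stops at dimension six. We remove this assumption. From dispersion relations we prove that a dimension-six four-fermion coupling is bounded above and below by two partial waves of the untruncated amplitude, for heavy states of any spin. If new states lie above $\Lambda=4$~TeV and scattering is still perturbative at $\Lambda$, then $-1.38\le C_{dd}/\Lambda^2\le0.99$ and $|C'_{dd}|/\Lambda^2\le1.77$ in $\mathrm{TeV}^{-2}$, and all 14 four-quark coefficients lie below $10/\mathrm{TeV}^2$. The bounds hold with all other coefficients free, including those of dimension eight and higher. An explicit amplitude shows that the truncated bounds fail in this setting.
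\end{abstract}

\section{Introduction}

The Standard Model Effective Field Theory (SMEFT) describes heavy New Physics (NP) through local operators. With $U(3)^5$ flavour symmetry and CP invariance, 41 of them remain at dimension six. Bartocci, Biek\"otter and Hurth fitted all 41 at linear order, with the NP scale set to $\Lambda=4$~TeV~\cite{Proc,BBH1}. Their fit with partial next-to-leading order (NLO) predictions gives $|C|/\Lambda^2<10/\mathrm{TeV}^2$ at 95\% confidence level for every coefficient except $C_{dd}$ and $C'_{dd}$. At leading order (LO), the limits on these two exceed $50/\mathrm{TeV}^2$. Renormalisation group effects tighten the LO limits by 40--70\%, and the pair stays among the least constrained~\cite{BBH2}. High-mass dijets are hard to use, because their sensitivity comes from terms of the same order as unknown dimension-eight effects~\cite{BBH1,AKS}.

Partial-wave unitarity offers another handle. The most complete bounds, marginalised and including flavour, are due to Bresciani, Paradisi and Sainaghi~\cite{BPS}. They are obtained from the dimension-six amplitude alone. At energies near $\Lambda$, where these bounds are strongest, higher operators are unsuppressed and can cancel against that amplitude. Dimension-six sum rules~\cite{RR} give sign information, but need vanishing boundary terms and the dominance of one spin. Two-sided bootstrap bounds have been found numerically for scalar dimension-six operators~\cite{EGG}.

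In this work we show analytically that causality limits the possible cancellations in four-fermion amplitudes. The result is a global bound on the four-quark sector that needs no truncation and closes the gap left by the fits. It is a theoretical bound and uses no new data.

Several tools are borrowed. The use of crossing to fix a subtraction function, and the projection on half the angular range, follow Roy~\cite{Roy}. Inequalities between values of one amplitude go back to Martin's work on pions~\cite{Martin}. Null constraints were introduced in Refs.~\cite{TWZ,CHVD}, and the latter also uses the unitarity limit on absorptive parts. Superpositions of fermion states are used as in Ref.~\cite{RR}. To our knowledge, inequality~\eqref{eq:main} and the bounds that follow from it are new.

\section{SMEFT and flavour symmetry}
\label{sec:smeft}

We write
\begin{equation}
\mathcal L=\mathcal L_{\rm SM}+\sum_i\frac{C_i}{\Lambda^2}Q_i+\dots ,
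\end{equation}
where the dots stand for all operators of higher dimension, with no restriction on their size or flavour structure. The $Q_i$ are those of Ref.~\cite{BBH1}. For example,
\begin{equation}
Q_{dd}=(\bar d_p\gamma^\mu d_p)(\bar d_r\gamma_\mu d_r),\qquad
Q'_{dd}=(\bar d_p\gamma^\mu d_r)(\bar d_r\gamma_\mu d_p),
\end{equation}
with flavour indices $p,r$ summed and colour contracted inside each bracket. The coefficients are defined at the high scale.

Collect $q$, $u^c$ and $d^c$ into one left-handed multiplet $\psi$. For a unit vector $\xi$ in species, colour, isospin and flavour, substitute $\psi=\xi\chi$ with $\chi$ a single Weyl field. The four-quark operators reduce to
\begin{equation}
\frac{C_\xi}{\Lambda^2}\,(\bar\chi\gamma^\mu\chi)(\bar\chi\gamma_\mu\chi).
\end{equation}
We need $C_\xi$ for three kinds of states. Let $\mathcal P_f$, $\mathcal P_c$ and $\mathcal P_L$ denote $\mathrm{Tr}\,\rho^2$ for the reduced density matrix $\rho$ of $\xi$ in flavour, colour and isospin.

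For $\xi$ in the $d^c$ multiplet,
\begin{equation}
C_\xi=C_{dd}+\mathcal P_f\,C'_{dd},
\label{eq:dd}
\end{equation}
and likewise for $u^c$. For $\xi$ in the $q$ multiplet, the Fierz identity for Pauli matrices gives
\begin{equation}
C_\xi=C_{qq}^{(1)}+\mathcal P_fC_{qq}^{(1)\prime}
+(2\mathcal P_L-1)C_{qq}^{(3)}+(2\mathcal P_c-\mathcal P_f)C_{qq}^{(3)\prime}.
\label{eq:qq}
\end{equation}
Finally, take $\xi=(\alpha+\beta)/\sqrt2$, with $\alpha$ and $\beta$ unentangled unit vectors in two different multiplets. Then
\begin{equation}
4C_\xi-C_\alpha-C_\beta=\pm\Big[C^{(1)}+\tfrac12\big(\omega-\tfrac13\big)C^{(8)}\Big],
\label{eq:mixed}
\end{equation}
where $\omega\in[0,1]$ is the squared overlap of the colour vectors of the two quarks. The sign is $+$ for $ud$ and $-$ for $qu$ and $qd$, since charge conjugation reverses a current.

\section{Partial waves and dispersion relations}
\label{sec:disp}

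The full amplitude for $\chi\chi\to\chi\chi$ has the form
\begin{equation}
\mathcal A=8s\,f(t,u),\qquad f(t,u)=f(u,t),\qquad f(0,0)=C_\xi/\Lambda^2,
\end{equation}
with $s+t+u=0$. The same function describes $\chi\bar\chi\to\chi\bar\chi$ at energy $\sqrt u$. The partial-wave expansions in the two channels are
\begin{equation}
f=\frac{4\pi}{s}\sum_{J\ \rm even}(2J+1)\,a_J(s)\,P_J\Big(1+\frac{2t}{s}\Big),\qquad
f=-\frac{2\pi}{u}\sum_{J\ge1}(2J+1)\,b_J(u)\,p_J\Big(1+\frac{2t}{u}\Big).
\label{eq:pw}
\end{equation}
Here $p_J(w)=P^{(0,2)}_{J-1}(w)=2d^J_{11}/(1+w)$, where $w=\cos\theta$. The quantities $1+2ia_J$ and $1+2ib_J$ are diagonal $S$-matrix elements.

We make three assumptions.
\begin{enumerate}
\item[(A1)] SM couplings and loops of light fields are neglected, as in Refs.~\cite{BPS,RR}. The function $f$ is then analytic at the origin and has no absorptive part below the NP threshold $M^2$.
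\item[(A2)] For $-M^2<t\le0$, the amplitude $\mathcal A$ obeys a twice-subtracted dispersion relation in $s$. This is the standard condition that it grows more slowly than $s^2$.
\item[(A3)] Above threshold, $\mathrm{Im}\,a_J\ge0$, $\mathrm{Im}\,b_J\ge0$ and $\mathrm{Im}\,a_2\le1$, as unitarity requires.
\end{enumerate}
No assumption is made on the number or spins of the heavy states, or on the loop order at which they contribute. Vector exchange in the $t$ channel and pure contact terms are allowed. By (A1) and (A2),
\begin{equation}
\frac{\partial f}{\partial s}\Big|_t=
\Big\langle\frac{P_J(1+2t/z)}{(z-s)^2}\Big\rangle_s+
\Big\langle\frac{p_J(1+2t/z)}{(z-u)^2}\Big\rangle_u .
\label{eq:dr}
\end{equation}
The brackets denote a sum over $J$ and an integral over $z\ge M^2$, with the positive measures
\begin{equation}
d\mu_s=4(2J+1)\,\mathrm{Im}\,a_J(z)\,\frac{dz}{z},\qquad
d\mu_u=2(2J+1)\,\mathrm{Im}\,b_J(z)\,\frac{dz}{z}.
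\end{equation}

\medskip\noindent\textbf{Theorem.} \emph{Under {\rm(A1)--(A3)}, for every $\xi$ and every $0<s_0<M^2$,}
\begin{equation}
-\frac{6\pi\,b_1(s_0)+\delta}{s_0}\;\le\;\frac{C_\xi}{\Lambda^2}\;\le\;\frac{4\pi\,a_0(s_0)}{s_0},
\label{eq:main}
\end{equation}
\emph{with $\delta=\pi$. If $s_0\le5M^2/12$, the same holds with $\delta=0$.}

\medskip
The rest of this section is the proof. We use units $s_0=1$, so that $z>1$ throughout, and write $j=J(J+1)$.

\subsection{Two consequences of crossing}

Integrate Eq.~\eqref{eq:dr} at $t=0$ from $s=0$ to $s=x$, where $0\le x\le1$. This gives $f(0,-x)$, which equals $f(-x,0)$. Then integrate at $t=-x$ from $s=x$ to $s=x-u$. With $P=P_J(1-2x/z)$ and $p=p_J(1-2x/z)$, the result is
\begin{equation}
f(-x,u)-f(0,0)=
\Big\langle\frac{x}{z(z-x)}-\frac{u\,P}{(z-x)(z-x+u)}\Big\rangle_s+
\Big\langle\frac{x}{z(z+x)}-\frac{u\,p}{z(z-u)}\Big\rangle_u .
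\label{eq:two}
\end{equation}

The second consequence is a null constraint. By symmetry, the cubic part of $f$ is $k_1s^3+k_2stu$. In $\partial_sf|_t$ the coefficient of $st$ is therefore twice that of $t^2$. With $v=-t/z$,
\[
P_J=1-jv+\tfrac14j(j-2)v^2+\dots,\qquad
p_J=1-(j-2)v+\tfrac14(j-2)(j-6)v^2+\dots .
\]
Expanding Eq.~\eqref{eq:dr} and comparing the two coefficients gives
\begin{equation}
\Big\langle\frac{n_s}{z^4}\Big\rangle_s+\Big\langle\frac{n_u}{z^4}\Big\rangle_u=0,
\qquad n_s=j(j-6),\qquad n_u=(j-2)(j-10).
\label{eq:null}
\end{equation}
The only negative value is $n_u=-16$ at $J=2$. Also, $n_s=0$ for $J=0,2$ and $n_s\ge280$ for $J\ge4$.

To justify the expansion under the integral, recall that $P_J=d^J_{00}$, $(1-v)p_J=d^J_{11}$ and
\begin{equation}
d^J_{hh}(\theta)=\sum_k\omega_k\cos k\theta,\qquad \sum_k\omega_kk^2=\tfrac12(j-h^2),
\label{eq:cos}
\end{equation}
where $\omega_k$ is the probability of $J_y=k$ in the state $|J,h\rangle$. Hence
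\[
1-d^J_{hh}\ge0,\qquad 0\le d^J_{hh}-1+(j-h^2)v\le\tfrac23j^2v^2 .
\]
The left side of Eq.~\eqref{eq:dr} is analytic at the origin. Fatou's lemma then shows in turn that $\langle j/z^3\rangle$ and $\langle j^2/z^4\rangle$ are finite, and dominated convergence applies.

\subsection{The upper bound}

Let $\Ep$ be the uniform average over $x\in[0,\frac12]$, so $\Ep[x]=\frac14$. By $t\leftrightarrow u$ symmetry, $4\pi a_0=\Ep[f(-x,x-1)]$. Equation~\eqref{eq:two} gives $4\pi a_0-f(0,0)=\langle K_s\rangle_s+\langle K_u\rangle_u$, with
\begin{equation}
K_s=\Ep\Big[\frac{x}{z(z-x)}+\frac{(1-x)P}{(z-x)(z-1)}\Big],\qquad
K_u=\Ep\Big[\frac{x}{z(z+x)}+\frac{(1-x)p}{z(z+1-x)}\Big].
\end{equation}
By Eq.~\eqref{eq:null}, it suffices to show that $K+n/(96z^4)\ge0$ for every $J$ and $z$ in both channels.

\paragraph{An averaging inequality.} For $J\ge1$ and any non-negative, non-increasing function $g(x)$,
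\begin{equation}
\Ep[gP]\ge-\tfrac14\Ep[g],\qquad \Ep[gp]\ge-\tfrac14\Ep[g],
\label{eq:cap}
\end{equation}
and both averages are non-negative if $J=2$.

To prove this, let $R_J=2P_J'/j$. Legendre's equation and the identity $p_J=-[(1-w)R_J]'$ show that the means of $P_J$ and $p_J$ over $[w,1]$ are $\frac12(1+w)R_J(w)$ and $R_J(w)$. Now $R_J$ is the zonal harmonic on $S^4$ with $R_J(1)=1$, so it is a positive-definite kernel by the addition theorem. For $0\le w\le1$ there are five unit vectors in $\mathbb R^5$ with all mutual products equal to $w$. Thus $5+20R_J(w)\ge0$, that is, $R_J\ge-\frac14$. Moreover $R_2=w\ge0$. Since $g$ is a positive superposition of indicator functions of intervals $[0,x_0]$, and $1-2x_0/z\ge0$, the claim follows.

\paragraph{The $u$ channel.} Take $g=(1-x)/(z+1-x)$ in Eq.~\eqref{eq:cap}, and use $z+x\le z+\frac12\le z+1-x$. Then
\[
zK_u\ge\frac{1/4-3/16}{z+1/2}>0,
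\]
which settles $J\ne2$. For $J=2$,
\[
K_u\ge\frac1{4z(z+1/2)}\ge\frac1{6z^2}\ge\frac{16}{96z^4}.
\]

\paragraph{The $s$ channel.} Take $g=(1-x)/(z-x)$, which is decreasing because $z>1$. We get $K_s\ge0$ for $J=0,2$. For $J\ge4$ we need $-z^4K_s\le280/96=35/12$. Equation~\eqref{eq:cap} and Chebyshev's inequality for two increasing functions give
\[
K_s\ge\Ep\Big[\frac1{z-x}\Big(\frac xz-\frac{1-x}{4(z-1)}\Big)\Big]
\ge\Ep\Big[\frac1{z-x}\Big]\,\frac{z-4}{16z(z-1)} .
\]
This is non-negative for $z\ge4$. For $6/5\le z\le4$ it implies
\[
-z^4K_s\le\frac{z(4-z)}{16}\cdot\frac z{z-1}\cdot\frac z{z-1/2}
\le\frac14\cdot6\cdot\frac{12}7=\frac{18}7<\frac{35}{12}.
\]
For $1<z<6/5$, partial fractions and $P\le1$ give
\[
K_s=\frac{\Ep[P]}{z-1}+\Ep\Big[\frac{x/z-P}{z-x}\Big]\ge\frac{\Ep[P]}{z-1}-\frac1z .
\]
Since $\int_0^1P_J\,dw=0$ for even $J>0$, the ratio $\Ep[P]/(z-1)$ is minus the mean of $P_J$ over $[0,1-1/z]\subset[0,\frac16]$. On that interval $|P_J|<\frac12$, by Bernstein's inequality $|P_J(\cos\theta)|<(2/\pi J\sin\theta)^{1/2}$ (Ref.~\cite{Szego}, Theorem~7.3.3). Hence
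\[
-z^4K_s\le\tfrac12z^4+z^3<2.77<\tfrac{35}{12}.
\]
This proves the upper bound.

\subsection{The lower bound}

Let $\Em$ be the average over $x\in[0,1]$ with weight $3(1-x)^2$, so $\Em[x]=\frac14$. Projecting Eq.~\eqref{eq:pw} gives $-6\pi b_1=\Em[f(-x,1)]$. Equation~\eqref{eq:two} then gives $f(0,0)+6\pi b_1=\langle L_s\rangle_s+\langle L_u\rangle_u$, with
\begin{equation}
L_s=\Em\Big[\frac{1-x}{z(z+1-x)}-\frac{1-P}{(z-x)(z+1-x)}\Big],\qquad
L_u=\Em\Big[\frac{p}{z(z-1)}-\frac{x}{z(z+x)}\Big].
\end{equation}
We show that $L+3n/(64z^4)\ge0$ in every case except $s$-channel spin two, which we bound separately.

\paragraph{The $u$ channel.} For $J=1$ we have $p=1$, so $L_u>0$. For $J\ge2$, average $p={}_2F_1(1-J,J+2;1;x/z)$ term by term and apply Euler's transformation:
\[
\Em[p]={}_2F_1(1-J,J+2;4;1/z)=(1-1/z)\,\Phi(1/z),\qquad
\Phi(v)={}_2F_1(2-J,J+3;4;v).
\]
For $J=2$, $\Phi=1$. For $J\ge3$, the derivative $\Phi'$ is $-(j-6)/4$ times the Jacobi polynomial $P^{(4,2)}_{J-3}(1-2v)$, normalised to one at $v=0$. On $[0,1]$ this polynomial has its largest modulus at $v=0$ (Ref.~\cite{Szego}, Theorem~7.32.1). So $\Phi(v)\ge1-(j-6)v/4$, and
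\[
z^2L_u\ge\frac34-\frac y4,\qquad y=\frac{j-6}{z}.
\]
For $J=2$ this gives $z^2[L_u+3n_u/(64z^4)]\ge\frac34(1-z^{-2})>0$. For $J\ge3$ we have $n_u=(j-6)^2-16\ge\frac59(j-6)^2$, and so
\[
z^2\Big[L_u+\frac{3n_u}{64z^4}\Big]\ge\frac34-\frac y4+\frac{5y^2}{192}>0,
\]
because the discriminant is $-1/64$.

\paragraph{The $s$ channel, $J\ne2$.} For $h=0$ and even $J$, only even $k$ occur in Eq.~\eqref{eq:cos}. For these, $1-\cos k\theta\le\frac12k^2\sin^2\theta$. Thus $1-P\le jx(z-x)/z^2$, and
\begin{equation}
L_s\ge\Em\Big[\frac{1-x-jx/z}{z(z+1-x)}\Big].
\label{eq:Ls}
\end{equation}
This is positive for $J=0$. For $J\ge4$ we have $n_s\ge\frac7{10}j^2$. Setting now $y=j/z$,
\[
z^2\Big[L_s+\frac{3n_s}{64z^4}\Big]\ge\frac{3z}{4(z+1)}-\frac y4+\frac{21y^2}{640}.
\]
If $z\ge2$, the first term is at least $\frac12$ and the discriminant is at most $-1/320$. If $z<2$, then $y>10$ and the last term exceeds $y/4$. In both cases the right side is positive.

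\paragraph{The $s$ channel, $J=2$.} Here $n_s=0$. Let $r=1-x$, which has mean $\frac34$ and variance $\frac3{80}$, and let $\kappa=z+\frac34$. Equation~\eqref{eq:Ls} becomes
\[
-zL_s\le\frac{z^2+6z+6}{z}\,\Em\Big[\frac1{z+r}\Big]-\frac{z+6}z .
\]
The average obeys
\[
\Em\Big[\frac1{z+r}\Big]=\frac1\kappa+\frac1{\kappa^2}\,\Em\Big[\frac{(r-3/4)^2}{z+r}\Big]
\le\frac1\kappa+\frac3{80z\kappa^2}.
\]
Using $(z^2+6z+6)/(z\kappa)\le52/7<8$, we find
\[
-L_s\le\frac{3/2-3z/4+3/10}{z^2\kappa}=\frac{3\,(12/5-z)}{z^2(4z+3)} .
\]
So $L_s\ge0$ for $z\ge12/5$, which proves the case $\delta=0$. In general, $\mathrm{Im}\,a_2\le1$ gives $d\mu_s\le20\,dz/z$. Since $4z+3\ge7\sqrt z$ for $z\ge1$, the negative contribution is at most
\begin{equation}
\frac{60}7\int_1^{12/5}\frac{12/5-z}{z^{7/2}}\,dz
=\frac{88}{35}+\frac{16}7\Big(\frac5{12}\Big)^{3/2}<3.13<\pi .
\end{equation}
This completes the proof. \hfill$\square$

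\section{Global bounds and comparison with earlier limits}

Suppose that $M>\Lambda$ and that the untruncated amplitude satisfies the usual perturbativity condition $|a_0|,|b_1|\le\frac12$ at $s_0=\Lambda^2$. The theorem gives
\begin{equation}
-4\pi\le C_\xi\le2\pi\qquad\text{for every }\xi .
\label{eq:range}
\end{equation}
This statement does not use flavour symmetry. We now apply it to the states of Section~\ref{sec:smeft}.

Let $e_0$ be the value of $C_\xi$ for a product state. Let $e_1$ be its value for a state in which colour and flavour are maximally entangled, so that $\mathcal P_f=\mathcal P_c=\frac13$. Equation~\eqref{eq:dd} gives
\begin{equation}
C_{dd}=\tfrac12(3e_1-e_0),\qquad C'_{dd}=\tfrac32(e_0-e_1),
\label{eq:inv}
\end{equation}
and the same holds for $uu$. For the $q$ multiplet we add two states. One has a Bell pair in flavour and isospin ($e_2$), and the other has a Bell pair in colour and isospin ($e_3$). Inverting Eq.~\eqref{eq:qq} gives
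\begin{equation}
\begin{aligned}
C_{qq}^{(1)}&=\tfrac12(e_2+e_3)-\tfrac98(e_0-e_1),&
C_{qq}^{(1)\prime}&=\tfrac98(e_0-e_1)-\tfrac12(e_2-e_3),\\
C_{qq}^{(3)}&=\tfrac18(5e_0+3e_1)-\tfrac12(e_2+e_3),\qquad&
C_{qq}^{(3)\prime}&=\tfrac38(e_0-e_1)+\tfrac12(e_2-e_3).
\end{aligned}
\end{equation}
In Eq.~\eqref{eq:mixed}, the choice $\omega=\frac13$ isolates $C^{(1)}$. The difference between $\omega=1$ and $\omega=0$, at fixed $C_\alpha$ and $C_\beta$, gives $\pm C^{(8)}/8$ as a difference of two values of $C_\xi$. Inserting Eq.~\eqref{eq:range} into these relations yields Table~\ref{tab:bounds}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lcc}
\hline
Coefficient & Range of $C$ & Range of $C/\Lambda^2$ in $\mathrm{TeV}^{-2}$\\
\hline
$C_{dd},\ C_{uu}$ & $[-7\pi,\,5\pi]$ & $[-1.38,\,0.99]$\\
$C'_{dd},\ C'_{uu}$ & $[-9\pi,\,9\pi]$ & $[-1.77,\,1.77]$\\
$C_{qq}^{(1)}$ & $[-43\pi/4,\,35\pi/4]$ & $[-2.12,\,1.72]$\\
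$C_{qq}^{(1)\prime}$ & $[-39\pi/4,\,39\pi/4]$ & $[-1.92,\,1.92]$\\
$C_{qq}^{(3)}$ & $[-6\pi,\,6\pi]$ & $[-1.18,\,1.18]$\\
$C_{qq}^{(3)\prime}$ & $[-21\pi/4,\,21\pi/4]$ & $[-1.04,\,1.04]$\\
$C_{ud}^{(1)}$ & $[-20\pi,\,16\pi]$ & $[-3.93,\,3.15]$\\
$C_{qu}^{(1)},\ C_{qd}^{(1)}$ & $[-16\pi,\,20\pi]$ & $[-3.15,\,3.93]$\\
$C_{ud}^{(8)},\ C_{qu}^{(8)},\ C_{qd}^{(8)}$ & $[-48\pi,\,48\pi]$ & $[-9.43,\,9.43]$\\
\hline
\end{tabular}
\caption{Simultaneous bounds on the 14 four-quark coefficients, with all other operators of dimension six and higher left free. The last column uses $\Lambda=4$~TeV and is rounded outwards.}
\label{tab:bounds}
\end{table}

\paragraph{Comparison with the fits.} The bounds on $|C_{dd}|$ and $|C'_{dd}|$ are tighter than the NLO limits of Refs.~\cite{Proc,BBH1} by factors of more than 7 and 5, respectively. For the other twelve coefficients we claim only validity to all orders, not a numerical gain.

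The gap also closes under a weaker hypothesis. Keep $M\ge4$~TeV, but require perturbativity only at $\sqrt{s_0}=2.3$~TeV, an energy at which the fit of Ref.~\cite{BBH2} already uses the SMEFT. Then $\delta=0$, and Eqs.~\eqref{eq:main} and~\eqref{eq:inv} give
\begin{equation}
\frac{|C_{dd}|}{\Lambda^2}\le\frac{11\pi}{2s_0}<3.3/\mathrm{TeV}^2,\qquad
\frac{|C'_{dd}|}{\Lambda^2}\le\frac{15\pi}{2s_0}<4.5/\mathrm{TeV}^2 .
\end{equation}

\paragraph{Comparison with truncated unitarity.} We set $\Lambda=1$ and evaluate the criterion of Ref.~\cite{BPS} in the $dd$ sector. For a pure dimension-six amplitude, the colour--flavour channels $(6,6)$ and $(\bar3,\bar3)$ have $a_0=s_0(C_{dd}\pm C'_{dd})/4\pi$. The crossed channels have $b_1=-s_0\,\varepsilon/12\pi$, with
\[
\varepsilon_{(1,1)}=10C_{dd}+6C'_{dd},\qquad
\varepsilon_{(8,1)}=\varepsilon_{(1,8)}=C_{dd}+3C'_{dd},\qquad
\varepsilon_{(8,8)}=C_{dd}.
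\]
Marginalising at $s_0=1$ gives $|C_{dd}|\le9\pi/8$ and $|C'_{dd}|\le13\pi/8$. These numbers are about four to six times smaller than ours, but they do not survive the inclusion of higher operators.

To see this, replace the two coefficients in the amplitude by
\begin{equation}
C_{dd}(s)=\tfrac{6\pi}5(s-1),\qquad C'_{dd}(s)=\tfrac{2\pi}5(6-s).
\label{eq:ex}
\end{equation}
In $b_1$ the functions $\varepsilon$ are now evaluated at $s=-3s_0/4$. The lowest partial waves are
\[
a_0=\frac{s_0(3+2s_0)}{10},\ \ \frac{s_0(4s_0-9)}{10};\qquad
b_1=\frac{s_0(3s_0-1)}5,\ \ -\frac{s_0}2,\ \ \frac{s_0(4+3s_0)}{40}.
\]
The only other non-zero one is $b_2=s_0^2\,\varepsilon'(s)/80\pi$, which is at most $3/25$. Every channel therefore respects the limit $\frac12$ for all $s_0\le1$. Yet $C_{dd}=-6\pi/5$ and $C'_{dd}=12\pi/5$ violate both truncated bounds.

Both combinations $C_{dd}(s)\pm C'_{dd}(s)$ have positive slope. Replacing $s$ by $s/(1-s/z_0)$ in Eq.~\eqref{eq:ex} thus gives scalar poles with positive residues, and (A1)--(A3) hold. For large $z_0$, a small rescaling preserves both perturbativity and the violation. The example tests the hypotheses and is not proposed as a complete UV model.

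\paragraph{Sharpness and limitations.} For a single fermion, the upper constant in Eq.~\eqref{eq:range} is optimal: a pure contact term attains it. The amplitude $f=(4s-18)\pi/7$, treated as above, has $a_0=-\frac12$ and $b_1=\frac12$ at $s_0=1$. The best lower constant therefore lies between $-4\pi$ and $-18\pi/7$. We do not claim that the entries of Table~\ref{tab:bounds} are optimal.

Assumption (A2) cannot be dropped. The entire function $f=\pi\sin(Ns)/s$ has $|\mathcal A|\le8\pi$ at real $s$, so all its partial waves are at most $\frac12$ in modulus, while $C_\xi=\pi N$ is arbitrarily large.

Our bounds carry no confidence level. Like all perturbative unitarity bounds, they neglect SM couplings and light loops, and the latter become sizeable near saturation. They delimit the region in which a weakly coupled SMEFT can extend to the stated energy.

In conclusion, within that region higher-dimensional operators cannot hide a large four-quark coupling. Together with the experimental limits of Refs.~\cite{Proc,BBH1}, this places all 41 coefficients of the $U(3)^5$ symmetric SMEFT below $10/\mathrm{TeV}^2$, and the two former exceptions below $2/\mathrm{TeV}^2$.

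\end{document}
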